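# A short proof of the Lott–Villani stability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lott and Villani proved that their lower Ricci curvature bounds pass to measured Gromov–Hausdorff limits. We give a short, self-contained proof of the full theorem, including singular endpoint measures and a single geodesic that works for all the functionals at once. The key is an explicit Markov kernel of finite rank. It sends the limit measure exactly to the approximating measure, and it moves every point of the support only slightly in mean square. It lifts all endpoint measures without increasing any of the functionals, so no preliminary reduction to regular densities is needed.

## 1. The theorem

All measures are Borel. For a compact metric space $(X,d)$, let $P(X)$ be the set of probability measures on $X$, with the Wasserstein distance
$$W(\mu_0,\mu_1)=\inf\big\{(\mathbb E\, d(\xi_0,\xi_1)^2)^{1/2}:\ \xi_0\sim\mu_0,\ \xi_1\sim\mu_1\big\}.$$
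A *geodesic* is a family $(\mu_t)_{t\in[0,1]}$ with $W(\mu_t,\mu_{t'})=|t-t'|\,W(\mu_0,\mu_1)$.

Let $U:[0,\infty)\to\mathbb R$ be continuous and convex, with $U(0)=0$. Write $U'$ for its right derivative and $U'(\infty)=\lim_{r\to\infty}U'(r)$. For $\mu,\nu\in P(X)$ with Lebesgue decomposition $\mu=\rho\nu+\mu^\perp$, put
$$U_\nu(\mu)=\int U(\rho)\,d\nu+U'(\infty)\,\mu^\perp(X)\ \in(-\infty,\infty].$$
Throughout, $0\cdot\infty=0$.

Fix a family $\mathcal F$ of such functions $U$ and a map $\lambda:\mathcal F\to\mathbb R\cup\{-\infty\}$. Call a geodesic *good* for $\nu$ if
$$U_\nu(\mu_t)\le(1-t)U_\nu(\mu_0)+tU_\nu(\mu_1)-\tfrac12\lambda(U)\,t(1-t)\,W(\mu_0,\mu_1)^2\tag{1}$$
for all $U\in\mathcal F$ and all $t\in[0,1]$.

The curvature bounds of [LV] say that any two probability measures supported in $\operatorname{supp}\nu$ are joined by a good geodesic, for the following choices of $\mathcal F$ and $\lambda$.

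- *Nonnegative $N$-Ricci curvature*, for $1\le N<\infty$. Here $\mathcal F=\mathcal{DC}_N$ consists of those $U$ for which $a\mapsto a^NU(a^{-N})$ is convex on $(0,\infty)$, and $\lambda=0$.
- *$\infty$-Ricci curvature bounded below by $K\in\mathbb R$.* Here $\mathcal F=\mathcal{DC}_\infty$ consists of those $U$ for which $a\mapsto e^aU(e^{-a})$ is convex on $\mathbb R$, and $\lambda(U)=\inf_{r>0}K\,(U'(r)-U(r)/r)$.

A sequence $(X_i,d_i,\nu_i)$, with $\nu_i\in P(X_i)$, converges to $(X,d,\nu)$ in the *measured Gromov–Hausdorff* sense if there are Borel maps $f_i:X_i\to X$ and numbers $\varepsilon_i\to0$ such that $f_i(X_i)$ is $\varepsilon_i$-dense in $X$ and
$$|d(f_i(y),f_i(y'))-d_i(y,y')|\le\varepsilon_i\quad(y,y'\in X_i),\qquad (f_i)_*\nu_i\to\nu\ \text{ weakly}.\tag{2}$$

**Theorem A** (Lott–Villani [LV, Theorems 0.13 and 5.19]). *Let compact measured length spaces $(X_i,d_i,\nu_i)$ converge to $(X,d,\nu)$ in the measured Gromov–Hausdorff sense.*

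*(a) If each of them has nonnegative $N$-Ricci curvature, then so does the limit.*

*(b) If each of them has $\infty$-Ricci curvature bounded below by $K$, then so does the limit.*

We prove the following statement. It contains Theorem A, and also its version for arbitrary families [LV, Theorem 4.27].

**Theorem B.** *Let $\mathcal F$ and $\lambda$ be arbitrary. Let $X_i$ and $X$ be compact metric spaces with probability measures $\nu_i$ and $\nu$, and let Borel maps $f_i:X_i\to X$ satisfy (2) with $\varepsilon_i\to0$. Suppose that, for each $i$, any two probability measures with bounded densities with respect to $\nu_i$ are joined by a geodesic that is good for $\nu_i$. Then any two probability measures supported in $\operatorname{supp}\nu$ are joined by a geodesic that is good for $\nu$.*

## 2. Earlier proofs and what is new

The earlier proofs and ours share an outline: lift the endpoints to $X_i$, join them there, project back, and take a limit. The main work is to control the functionals under the lift. There are two established ways to do this.

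**Pulling back densities.** Lott and Villani lift $\rho\nu$ to a multiple of $(\rho\circ f_i)\nu_i$, for continuous $\rho$. To reach general endpoints they prove a mollification theorem [LV, Appendix C] and take a second limit of geodesics [LV, Proposition 3.21]. They also develop a Legendre duality formula for $U_\nu$ [LV, Appendix B] and prove Gromov–Hausdorff convergence of the Wasserstein spaces. Villani [V2, Chapter 29] extends this method to all weak $\mathrm{CD}(K,N)$ spaces.

**Coupling the reference measures.** Sturm [S1, S2] independently proved stability of his curvature conditions by transferring densities through a coupling of $\nu$ and $\nu_i$. The streamlined versions of Ambrosio–Gigli [AG] and Gigli–Mondino–Savaré [GMS, §4.3] are the simplest stability proofs I know; see also the survey [G].

These proofs concern Boltzmann or Rényi entropies and absolutely continuous endpoints. A coupling determines a kernel only $\nu$-almost everywhere, so it does not lift singular measures. Such measures matter in Theorem A. The function $U(r)=N(r-r^{1-1/N})$, with $1<N<\infty$, gives a functional that is finite on them, and the Bishop–Gromov inequality in [LV] is proved with a Dirac endpoint. Obtaining Theorem A from the coupling argument therefore takes a further approximation step, such as [LV, Appendix C].

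Recent stability proofs continue to use these two methods; see [HLZ, §6.2] and [HL, §2.5].

**What is new.** The contribution is the lift in Lemma 2 and the resulting proof. The lift is a single explicit formula, defined at every point of $\operatorname{supp}\nu$. It gives
$$U_{\nu_i}(T_i\mu)\le U_\nu(\mu),\qquad W\big((f_i)_*T_i\mu,\ \mu\big)\le\delta_i\to0$$
for all $U$ and all $\mu$ supported in $\operatorname{supp}\nu$, where $T_i$ and $\delta_i$ depend on neither $U$ nor $\mu$.

All endpoints are therefore treated together, and there is only one limit of curves. The proof needs no truncation of densities, approximation theorem, disintegration, common ambient space, or convergence theorem for Wasserstein spaces. The two properties of $U_\nu$ that it uses follow from an elementary identity (Lemma 1), which replaces the Legendre duality.

**Borrowed ideas.** Using a kernel that carries one reference measure to the other is Sturm's idea. Our formula for the kernel combines partition-of-unity averaging, as in [LV, Appendix C], with the remainder measure from the textbook proof of Skorokhod's representation theorem [B, Theorem 6.7].

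Lemma 1 is known in information theory. See Liese–Vajda [LiV], Sason–Verdú [SV, Proposition 3] and [HMT, §III] for the identity, and [CFLS] for its use with Fatou's lemma. We include its proof.

**Prerequisites.** Besides basic measure theory and topology, we use two standard facts about a compact metric space $X$.

- The infimum defining $W$ is attained, and $W$ is a metric that induces the weak topology, in which $P(X)$ is compact [V1, Proposition 2.1, Theorems 7.3 and 7.12].
- The total variation norm $\|\sigma\|=\sigma^+(X)+\sigma^-(X)$ of a finite signed measure equals $\sup\{\int g\,d\sigma: g\in C(X),\ |g|\le1\}$. In particular, it is weakly lower semicontinuous.

## 3. The proof

A *Markov kernel* $T$ is a measurable family of probability measures $T(x,\cdot)$. It acts on measures by $T\mu=\int T(x,\cdot)\,\mu(dx)$. Push-forward by a Borel map is a special case.

### The functionals

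**Lemma 1.** *Let $m$ be the measure on $(0,\infty)$ with $m((a,b])=U'(b)-U'(a)$. For all $\mu,\nu\in P(X)$,*
$$U_\nu(\mu)=U(1)+\frac12\int_{(0,\infty)}\big(\|\mu-s\nu\|-|1-s|\big)\,m(ds),\tag{3}$$
*and the integrand is nonnegative. Consequently:*

*(i) $U_{T\nu}(T\mu)\le U_\nu(\mu)$ for every Markov kernel $T$ between compact metric spaces.*

*(ii) If $\mu_n\to\mu$ and $\nu_n\to\nu$ weakly in $P(X)$, then $U_\nu(\mu)\le\liminf_n U_{\nu_n}(\mu_n)$.*

*Proof.* Put $h_s(r)=(s-r)_+$ for $s\le1$, and $h_s(r)=(r-s)_+$ for $s>1$. Then
$$U(r)=U(1)+U'(1)(r-1)+\int h_s(r)\,m(ds),\qquad U'(\infty)=U'(1)+m((1,\infty)).$$
The first identity is Taylor's formula. For $r>0$ it follows by applying Tonelli's theorem to $\int_1^r(U'(u)-U'(1))\,du$. It extends to $r=0$ by continuity of $U$ and monotone convergence.

Insert both identities into the definition of $U_\nu(\mu)$. The terms containing $U'(1)$ cancel, because $\int\rho\,d\nu+\mu^\perp(X)=1$. By Tonelli's theorem,
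$$U_\nu(\mu)=U(1)+\int\Big[\int h_s(\rho)\,d\nu+\mathbf 1_{\{s>1\}}\,\mu^\perp(X)\Big]\,m(ds).$$
The bracket equals $(\mu-s\nu)^-(X)$ for $s\le1$, and $(\mu-s\nu)^+(X)$ for $s>1$. Since
$$(\mu-s\nu)^\pm(X)=\tfrac12\big(\|\mu-s\nu\|\pm(1-s)\big),$$
this proves (3) and the nonnegativity of the integrand.

For (i), use (3) and the bound $\|T\sigma\|\le\|T\sigma^+\|+\|T\sigma^-\|=\|\sigma\|$ with $\sigma=\mu-s\nu$. For (ii), use (3), the lower semicontinuity of the norm, and Fatou's lemma. ∎

### The lift

From now on we are in the setting of Theorem B, and $S=\operatorname{supp}\nu$.

**Lemma 2.** *Let $\delta>0$. For every sufficiently large $i$, there is a Markov kernel $T$ from $S$ to $X_i$ such that*
$$T\nu=\nu_i\qquad\text{and}\qquad\int d(x,f_i(y))^2\,T(x,dy)\le\delta^2\quad\text{for every }x\in S.\tag{4}$$
*Moreover, $T\mu$ has a bounded density with respect to $\nu_i$ for every $\mu\in P(S)$.*

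*Proof.* Choose $\theta\in(0,1)$ with $\theta^2+\theta\operatorname{diam}(X)^2\le\delta^2$. Take a finite continuous partition of unity on $X$ whose members have supports of diameter at most $\theta$. Discard the members with zero $\nu$-integral; by continuity, they vanish on $S$. The remaining members $\varphi_j$ satisfy $\sum_j\varphi_j\le1$ on $X$, with equality on $S$. Put
$$a_j=\int\varphi_j\,d\nu>0,\qquad b_j=\int\varphi_j\circ f_i\,d\nu_i .$$
By (2), $b_j\to a_j$ as $i\to\infty$. So for large $i$ we have $b_j\ge(1-\theta)a_j$ for all $j$. The probability measures $\sigma_j=b_j^{-1}(\varphi_j\circ f_i)\,\nu_i$ then satisfy
$$(1-\theta)\sum_ja_j\sigma_j\ \le\ \sum_jb_j\sigma_j\ \le\ \nu_i .$$
The left side has mass $1-\theta$. Hence there is a probability measure $\tau$ on $X_i$ with
$$\nu_i=(1-\theta)\sum_ja_j\sigma_j+\theta\tau .$$
Define
$$\boxed{\,T(x,\cdot)=(1-\theta)\sum_j\varphi_j(x)\,\sigma_j+\theta\tau\,}\qquad(x\in S).$$
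This is a Markov kernel, and integrating it against $\nu$ gives $T\nu=\nu_i$.

If $\varphi_j(x)>0$, then $d(x,f_i(y))\le\theta$ for $\sigma_j$-almost every $y$, since both $x$ and $f_i(y)$ lie in the support of $\varphi_j$. So the integral in (4) is at most $\theta^2+\theta\operatorname{diam}(X)^2\le\delta^2$.

The last assertion holds because $\sigma_j\le\nu_i/b_j$ and $\tau\le\nu_i/\theta$. ∎

### Proof of Theorem B

Apply Lemma 2 with $\delta=1,\frac12,\frac13,\dots$ and pass to a subsequence. We obtain kernels $T_i$ from $S$ to $X_i$ that satisfy (4) with constants $\delta_i\to0$.

Let $\mu_0,\mu_1\in P(S)$ and $L=W(\mu_0,\mu_1)$. If $L=0$, the constant geodesic is good, so assume $L>0$. Then (1) needs checking only when $0<t<1$ and $\lambda(U)$ is finite.

By hypothesis, $T_i\mu_0$ and $T_i\mu_1$ are joined by a geodesic $(\mu^i_t)$ that is good for $\nu_i$. Put
$$L_i=W(T_i\mu_0,T_i\mu_1),\qquad\bar\mu^i_t=(f_i)_*\mu^i_t,\qquad\bar\nu_i=(f_i)_*\nu_i .$$

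**Step 1: the functionals.** Apply Lemma 1(i) to $f_i$, then (1) in $X_i$, and then Lemma 1(i) to $T_i$, using $T_i\nu=\nu_i$. This gives
$$U_{\bar\nu_i}(\bar\mu^i_t)\le U_{\nu_i}(\mu^i_t)\le(1-t)U_\nu(\mu_0)+tU_\nu(\mu_1)-\tfrac12\lambda(U)\,t(1-t)\,L_i^2.\tag{5}$$

**Step 2: the distances.** Let $(\xi_0,\xi_1)$ be an optimal coupling of $\mu_0$ and $\mu_1$. Given $(\xi_0,\xi_1)$, draw $\eta_0$ and $\eta_1$ independently from $T_i(\xi_0,\cdot)$ and $T_i(\xi_1,\cdot)$. For $k=0,1$, the point $\eta_k$ has law $T_i\mu_k$, and $\mathbb E\,d(\xi_k,f_i(\eta_k))^2\le\delta_i^2$ by (4). By (2),
$$d_i(\eta_0,\eta_1)\le d(f_i(\eta_0),\xi_0)+d(\xi_0,\xi_1)+d(\xi_1,f_i(\eta_1))+\varepsilon_i .$$
Taking $L^2$ norms, we obtain
$$W(\bar\mu^i_k,\mu_k)\le\delta_i\quad(k=0,1),\qquad L_i\le L+2\delta_i+\varepsilon_i.\tag{6}$$
Pushing an optimal coupling of $\mu^i_t$ and $\mu^i_{t'}$ forward by $f_i\times f_i$ and using (2) gives
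$$W(\bar\mu^i_t,\bar\mu^i_{t'})\le|t-t'|\,L_i+\varepsilon_i\qquad(t,t'\in[0,1]).\tag{7}$$
The case $t=0$, $t'=1$, together with (6), gives $L\le L_i+2\delta_i+\varepsilon_i$. Hence $L_i\to L$.

**Step 3: the limit.** By Tychonoff's theorem, the sequence of maps $t\mapsto\bar\mu^i_t$ has a cluster point $t\mapsto\mu_t$ in $P(X)^{[0,1]}$. By (6), its values at $0$ and $1$ are the given measures $\mu_0$ and $\mu_1$. Since $P(X)^2$ is metrizable, for each pair $t,t'$ there is a subsequence along which $(\bar\mu^i_t,\bar\mu^i_{t'})\to(\mu_t,\mu_{t'})$.

Thus (7) gives $W(\mu_t,\mu_{t'})\le|t-t'|L$. Equality must hold, because for $t\le t'$,
$$L\le W(\mu_0,\mu_t)+W(\mu_t,\mu_{t'})+W(\mu_{t'},\mu_1)\le tL+(t'-t)L+(1-t')L=L.$$
So $(\mu_t)$ is a geodesic, and it was chosen independently of $U$.

Finally, fix $t$ and $U$, and take a subsequence along which $\bar\mu^i_t\to\mu_t$. Since $\bar\nu_i\to\nu$ and $L_i\to L$, Lemma 1(ii) turns (5) into (1). Hence the geodesic is good for $\nu$. ∎

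Theorem A follows on taking the two choices of $(\mathcal F,\lambda)$ in Section 1, since a measure with a density with respect to $\nu_i$ is supported in $\operatorname{supp}\nu_i$.

## 4. Remarks

1. For the constant sequence $X_i=X$, $\nu_i=\nu$, $f_i=\mathrm{id}$, Theorem B says that it suffices to test the curvature condition on endpoints with bounded densities. So the reduction to absolutely continuous endpoints [LV, Proposition 3.21], whose argument is a step in the original proof, is here a special case of the theorem.

2. The remainder $\theta\tau$ is what makes the lift exact. The simpler kernel $\sum_j\varphi_j(x)\sigma_j$ sends $\nu$ only to a measure close to $\nu_i$, so Lemma 1(i) would not bound $U_{\nu_i}$.

3. Like Theorem A, this note concerns compact spaces and inequality (1). It does not treat the separate pointed theorem in [LV, Appendix E], or the inequalities with distortion coefficients in [S2, V2].
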